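\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\Bc}{\mathrm{Bc}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\def\KE{K\"ahler--Einstein }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{K\"ahler--Einstein sixfolds with no\\ asymptotically Chow semistable polarization}
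\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ono--Sano--Yotsutani showed that a \KE Fano manifold can be asymptotically Chow unstable. Their example is toric of dimension seven, and no toric example of smaller dimension exists. Is seven also the threshold for arbitrary Fano manifolds? We show that it is not. First, to each smooth Fano threefold in the family 2.18 we attach a \KE Fano sixfold all of whose pluri-anticanonical embeddings are Chow unstable. Second, we show that these sixfolds have no asymptotically Chow semistable polarization at all. Third, we construct a \KE Fano fourfold that is not symmetric in the sense of Batyrev--Selivanova. For toric manifolds this too first happens in dimension seven. The metrics are obtained from equivariant K-stability and a concavity property of expected vanishing orders. Whether Chow unstable examples exist in dimensions four and five is not decided here.
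\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A problem on Chow stability}

Let $X$ be a complex projective manifold and $\cL$ an ample line bundle. We write tensor products of line bundles additively. The pair $(X,\cL)$ is {\it asymptotically Chow semistable} if the embedding
$$
X\hookrightarrow\PP\big(H^0(X,k\cL)^*\big)
$$
is Chow semistable for all large $k$. Otherwise it is {\it asymptotically Chow unstable}.

By a theorem of Donaldson, a constant scalar curvature K\"ahler metric in $c_1(\cL)$ implies asymptotic Chow stability when $\Aut(X,\cL)$ is discrete \cite{Don01}. This covers \KE metrics of non-positive scalar curvature. In the presence of vector fields there is an obstruction, given by the higher Futaki invariants \cite{Fut04}. Mabuchi proved asymptotic Chow polystability when it vanishes \cite{Mab05}.

Futaki--Ono--Sano asked whether the metric itself forces the obstruction to vanish \cite{FOS}. Ono--Sano--Yotsutani answered negatively, with a \KE Fano manifold of dimension seven \cite[Theorem 1.6]{OSY}. Smaller examples are known if the metric need not be Einstein \cite{DVZ}, or if singularities are allowed \cite{YZ}. For \KE manifolds, to our knowledge, the dimension has not been lowered since.

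\begin{problem}\label{DimProb}
Is there a \KE Fano manifold $X$ of dimension less than seven such that $(X,-K_X)$ is asymptotically Chow unstable?
\end{problem}

When $-K_X$ fails, one may still hope to apply geometric invariant theory to $X$ with another line bundle.

\begin{problem}\label{PolProb}
Does every \KE Fano manifold have some asymptotically Chow semistable polarization?
\end{problem}

We answer Problem \ref{DimProb} affirmatively and Problem \ref{PolProb} negatively, with the same manifolds (Theorems \ref{MainThm} and \ref{AllPolThm}).

\subsection{Relation to symmetric Fano manifolds}\label{SymSubsec}

Call a Fano manifold $X$ {\it symmetric} if no nonzero holomorphic vector field is invariant under the full group $\Aut X$. For toric \KE manifolds this is the notion of Batyrev--Selivanova \cite{BS}. The higher Futaki invariants of $(X,-K_X)$ are $\Aut X$-invariant, and $\Aut X$ is reductive when $X$ is K\"ahler--Einstein. Hence they vanish on symmetric \KE manifolds. So Problem \ref{DimProb} leads to the following one.

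\begin{problem}\label{SymProb}
In which dimensions do non-symmetric \KE Fano manifolds exist?
\end{problem}

Nill--Paffenholz settled the toric case by a computer search. All toric \KE Fano manifolds of dimension at most six are symmetric, and there is one exception in dimension seven \cite{NP}. That exception is the manifold used in \cite{OSY}. In dimension at most three the \KE Fano manifolds with vector fields are known \cite{CPS,Book}. Their automorphisms have been described family by family, and the descriptions show that all of them are symmetric; see \cite{Book} and the case analysis of Sektnan--Tipler \cite{ST}. We use this fact only to situate our results.

The Nill--Paffenholz manifold is the $\PP^1$-bundle $\PP(\cO\oplus L)$ over $V=(\PP^1)^3\times\PP^3$, with $L=\cO(1,1,1,-2)$. Its Futaki invariant vanishes because
$$
(-K_V-tL)^6=\mathrm{const}\cdot(2-t)^3(2+t)^3
$$
is even in $t$. The higher invariants survive because the two threefold factors have non-proportional Hilbert polynomials. This cannot be repeated with two surfaces, as $\PP^1\times\PP^1$ is the only del Pezzo surface of index two.

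Our observation is that a certain non-trivial {\it quadric surface bundle} over $\PP^1$ has the volume polynomial of a product, but not the Hilbert polynomial of one. Pairing it with a single quadric surface saves a dimension. The price is that the base is no longer homogeneous, so the existence of the metric needs a separate argument.

\section{Results}

\subsection{Results in dimension six}

The obstruction is conveniently expressed by mean weights.

\begin{definition}
Let $\CC^*$ act on $(X,\cL)$. Set $N(k):=h^0(X,k\cL)$, and let $w(k)$ be the sum of the weights on $H^0(X,k\cL)$. The {\it quantized barycenters} and the {\it barycenter} of the action are
$$
\Bc_k:=\frac{w(k)}{kN(k)},\qquad \Bc:=\lim_{k\to\infty}\Bc_k.
$$
\end{definition}

Let $Z$ be a double cover of $\PP^1\times\PP^2$ branched along a smooth surface of bidegree $(2,2)$. These are the smooth Fano threefolds of the family 2.18. Denote by $F$ and $H$ the pull-backs of $\cO(1,0)$ and $\cO(0,1)$, so that $-K_Z=F+2H$. Set
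\begin{equation}\label{XDef}
Q:=\PP^1\times\PP^1,\qquad L:=H\boxtimes\cO_Q(-1,-1),\qquad X_Z:=\PP_{Z\times Q}(\cO\oplus L).
\end{equation}
The group $\CC^*$ acts on the fibers of the sixfold $X_Z$.

\begin{theorem}\label{MainThm}
For every such $Z$, the manifold $X_Z$ is Fano and admits a \KE metric. The line bundle $-K_{X_Z}$ is very ample. With the conventions of \S\ref{ConstrSubsec}, it has $\Bc=0$ and
\begin{equation}\label{BcFormula}
\Bc_k=\frac{(k+1)(17e+6)}{(2k+1)(203e^2+164e+30)},\qquad e:=k(k+1).
\end{equation}
In particular, the embedding given by $|-kK_{X_Z}|$ is Chow unstable for every $k\ge1$.
\end{theorem}

Changing the polarization does not help.

\begin{theorem}\label{AllPolThm}
Let $\cL$ be any ample line bundle on $X_Z$. Then the embedding given by $|k\cL|$ is Chow unstable for all but finitely many $k$.
\end{theorem}

\begin{corollary}\label{AllDimCor}
For every $n\ge6$ there is a \KE Fano manifold of dimension $n$ that has no Chow semistable pluri-anticanonical embedding and no asymptotically Chow semistable polarization.
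\end{corollary}

\begin{remark}
By \S\ref{SymSubsec}, the least dimension of an asymptotically Chow unstable \KE manifold is therefore $4$, $5$ or $6$. We do not determine which. Proposition \ref{OptProp} shows that six is optimal among $\PP^1$-bundles $\PP(\cO\oplus L)$ with an even volume polynomial.
\end{remark}

\subsection{Results in dimension four}

Symmetry is lost already in the first dimension not excluded by the classification.

\begin{theorem}\label{FourThm}
Let $f$ be the equation of a smooth plane cubic, and let
$$
Y:=\{xy=fz^2\}\subset\PP_{\PP^2\times\PP^1}\big(\cO(2,-1)\oplus\cO(1,1)\oplus\cO\big).
$$
Then $Y$ is a \KE Fano fourfold, and it is not symmetric.
\end{theorem}

Here and below, projective bundles parametrize lines. The higher Futaki invariants of $Y$ turn out to vanish (Example \ref{YExample}).

\subsection{Applications to \texorpdfstring{$\delta_k$}{delta k}-invariants}

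Let $\delta_k$ and $\delta$ be the stability thresholds of Fujita--Odaka \cite{FO,BJ}. A toric \KE Fano manifold of dimension at most six has $\delta_k=\delta=1$ for all $k$ \cite[\S9.4]{JR}. This fails without the toric hypothesis.

\begin{corollary}\label{DeltaCor}
We have $\delta(X_Z)=1$, whereas $\delta_k(X_Z)\le(1+\Bc_k)^{-1}<1$ for every $k\ge1$, with $\Bc_k$ given by \eqref{BcFormula}.
\end{corollary}

\subsection{Organization}

Section \ref{ChowSec} recalls how quantized barycenters obstruct Chow semistability. Section \ref{ConicSec} gives a criterion for \KE metrics on a class of conic bundles containing both $X_Z$ and $Y$. We verify it for $X_Z$ in Section \ref{KESec}. Section \ref{BcSec} computes the quantized barycenters of $X_Z$ and proves Theorems \ref{MainThm} and \ref{AllPolThm} and their corollaries. Theorem \ref{FourThm} is proved in Section \ref{FourSec}. Section \ref{ExSec} contains examples and the limits of the construction.

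\section{Quantized barycenters and Chow semistability}\label{ChowSec}

The next lemma is well known; see \cite{Fut04,DVZ}. For lattice polytopes, the passage in (ii) from many values of $k$ to all of them appears in Ono \cite{Ono} and Jin--Rubinstein \cite[Corollary 3.3]{JR}, and we argue in the same way.

\begin{lemma}\label{ChowLem}
Let $\CC^*$ act on a polarized manifold $(X,\cL)$ of dimension $n$.

{\rm(i)} If $k\cL$ is very ample and its embedding is Chow semistable, then $\Bc_k=\Bc$.

{\rm(ii)} If this happens for infinitely many $k$, then $\Bc_k=\Bc$ for all large $k$.
\end{lemma}

\begin{proof}
(i) Replace each weight $\lambda$ on $H^0(X,k\cL)$ by $N(k)\lambda-w(k)$. This gives a one-parameter subgroup of $\SL(H^0(X,k\cL))$ that preserves $X$. Its total weight on $H^0(X,lk\cL)$ is
$$
N(k)w(lk)-l\,w(k)N(lk)=lk\,N(k)N(lk)\,(\Bc_{lk}-\Bc_k).
$$
By Mumford's formula \cite[Proposition 2.11]{Mum}, its weight on the Chow form is a nonzero multiple of the coefficient of $l^{n+1}$ in this expression. It is thus a nonzero multiple of $\Bc-\Bc_k$. If it does not vanish, then the subgroup or its inverse sends the Chow form to zero.

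(ii) For large $k$, the function $w(k)-\Bc\cdot kN(k)$ is a polynomial. By (i) it has infinitely many zeros.
\end{proof}

\section{K-polystability of conic bundles with a \texorpdfstring{$\CC^*$}{C*}-action}\label{ConicSec}

In this section we reduce the existence of a \KE metric to an inequality on the base.

For $\PP^1$-bundles, Koiso--Sakane constructed such metrics when $L$ has a curvature form with constant eigenvalues with respect to a \KE metric on the base \cite{KS}. We have no such form on $Z$ at our disposal, so we argue algebraically. Zhang--Zhou treated $\PP^1$-bundles with $L$ proportional to the canonical class \cite{ZZ}. The conic bundles below, and reductions of their K-stability to the base, appear in the work of Cheltsov--Duarte Guerreiro--Fujita--Krylov--Martinez-Garcia \cite{CD} and of Mallory \cite{Mal}. Our examples have neither proportional classes nor an involution reversing the action, so we give the argument in full.

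\subsection{Construction}\label{ConstrSubsec}

Let $V$ be a Fano manifold of dimension $m$, and set $K:=-K_V$. Let $L_+,L_-$ be line bundles such that $K-L_\pm$ are ample. Let $f$ be a nonzero section of $L_++L_-$ whose zero divisor is smooth or empty. Define
$$
X:=\{xy=fz^2\}\subset\PP(L_+\oplus L_-\oplus\cO),\qquad \pi:X\to V,
$$
where $x,y,z$ are the tautological sections of $\cO(1)+\pi^*L_+$, $\cO(1)+\pi^*L_-$ and $\cO(1)$. If $L_\pm=\pm L$ and $f=1$, then $X=\PP(\cO\oplus L)$.

The variety $X$ is smooth. The divisor $D:=\{z=0\}$ is the disjoint union of the two sections
$$
D_+:=\{x=z=0\},\qquad D_-:=\{y=z=0\},
$$
and $\cO(1)|_{D_\pm}=-L_\mp$. By adjunction,
$$
-K_X=\cO(1)+\pi^*K.
$$
This is the restriction of the tautological bundle associated with $(K-L_+)\oplus(K-L_-)\oplus K$. Hence $X$ is Fano, and $-K_X$ is very ample if these three summands are.

Let $\CC^*$ act so that $x,y,z$ have weights $1,-1,0$. For $t\in[0,1]$ set
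$$
M_t:=K-tL_+,\qquad M_{-t}:=K-tL_-.
$$
The sheaf $\pi_*\cO_X(k)$ is locally free on the monomials $x^jz^{k-j}$ and $y^jz^{k-j}$. So the weight decomposition is
\begin{equation}\label{WeightDec}
H^0(X,-kK_X)=\bigoplus_{j=-k}^kH^0(V,kM_{j/k}).
\end{equation}
Nonzero sections of weight $j$ vanish to order exactly $k\pm j$ along $D_\pm$. The distribution of the normalized weights $j/k$ converges to the probability measure
$$
d\nu:=\frac{M_t^m\,dt}{\int_{-1}^1M_s^m\,ds}\quad\text{on }[-1,1].
$$
In particular, $\Bc=\int t\,d\nu$.

\subsection{Invariant valuations}

A divisorial valuation on $V$ has the form $u=c\ord_E$, with $c>0$ and $E$ a prime divisor on a smooth birational model $V'\to V$. Denote its log discrepancy by $A_V(u)$. For an ample $\RR$-divisor $M$, the expected vanishing order is
$$
S(M;u):=\frac c{M^m}\int_0^\infty\vol_{V'}(M-\lambda E)\,d\lambda .
$$
It is continuous and homogeneous of degree one in $M$. For a line bundle $M$, it is the limit of $1/k$ times the mean value of $u$ on a basis of $H^0(V,kM)$ adapted to the filtration by $u$ \cite{BJ}. Write
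$$
\beta_V(u):=A_V(u)-S(-K_V;u).
$$
A Fano manifold is K-semistable if and only if $\beta\ge0$ on all divisorial valuations \cite{Fuj,Li}. It is K-stable if and only if $\beta>0$ on all of them \cite{BX}. We also use that a divisorial valuation on $\CC(V)(\xi)$ restricts to a divisorial or trivial valuation on $\CC(V)$ \cite[Lemma 4.1]{BHJ}.

\begin{proposition}\label{BetaProp}
Assume $\int t\,d\nu=0$, and set $a:=\int_0^1t\,d\nu$. Let $v$ be a $\CC^*$-invariant divisorial valuation on $X$, and let $u$ be its restriction to $\CC(V)$. If $u$ is trivial, then $v$ is a multiple of $\ord_{D_+}$ or $\ord_{D_-}$, and $\beta_X(v)=0$. Otherwise,
\begin{equation}\label{BetaEq}
\beta_X(v)=A_V(u)-a\,u(f)-\int_{-1}^1S(M_t;u)\,d\nu .
\end{equation}
\end{proposition}

\begin{proof}
Choose an open set $U\subset V$ that contains the generic point of the center of $u$, and on which $L_\pm$ and $K$ are trivial. Then $\xi:=x/z$ and $\eta:=y/z$ are rational functions with $\xi\eta=f$, and $\CC(X)=\CC(V)(\xi)$. Set $p:=v(\xi)$ and $q:=v(\eta)$, so that $p+q=u(f)$.

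Each term of a Laurent polynomial $\sum g_i\xi^i$, with $g_i\in\CC(V)$, is a linear combination of its $\CC^*$-translates. By invariance,
\begin{equation}\label{Gauss}
v\Big(\sum g_i\xi^i\Big)=\min_i\big(u(g_i)+ip\big).
\end{equation}
If $u$ is trivial, this says $v=|p|\ord_{D_\pm}$. In that case the computation below applies with $c=0$ and with all terms involving $u$ equal to zero.

We first compute $A_X(v)$. Let $\omega$ generate $K_V$ on $U$, and set $\Omega:=\frac{d\xi}\xi\wedge\omega$. On $\{z\ne0\}$ this is, up to sign, the residue form of the smooth hypersurface $\xi\eta=f$. It has simple poles along $D_\pm$. Thus its divisor on $\pi^{-1}(U)$ is $-D$.

Write $u=c\ord_E$ with $E\subset V'$, and consider the model $V'\times\PP^1$ with fiber coordinate $\xi$. Over the generic point of $E$, the divisor of $\Omega$ on this model is
$$
\big(A_V(\ord_E)-1\big)\,(E\times\PP^1)-\{\xi=0\}-\{\xi=\infty\}.
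$$
By \eqref{Gauss}, $v$ is monomial there, with weight $c$ on $E\times\PP^1$ and weight $|p|$ on one of the other two components. The sum of the log discrepancy of $v$ and of $v(\operatorname{div}\Omega)$ does not depend on the smooth model. Hence
\begin{equation}\label{AEq}
A_X(v)-v(D)=c+|p|+c\big(A_V(\ord_E)-1\big)-|p|=A_V(u).
\end{equation}

Next we compute $S(-K_X;v)$. The filtration by $v$ is compatible with \eqref{WeightDec}, and
$$
v(x^jz^{k-j}\sigma)=k\,v(D)+jp+u(\sigma),\qquad v(y^jz^{k-j}\sigma)=k\,v(D)+jq+u(\sigma).
$$
Average over an adapted basis, divide by $k$, and let $k\to\infty$. To pass to the limit, recall the following consequence of the continuity of the volume \cite[\S2.2]{Laz}. If $B_k$ are integral combinations of finitely many fixed divisors on $V'$ and $B_k/k\to B$, then $m!\,h^0(B_k)/k^m\to\vol(B)$. Apply this to the divisors $kM_{j/k}-iE$. By dominated convergence,
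$$
S(-K_X;v)=v(D)+p\int_0^1t\,d\nu+q\int_{-1}^0|t|\,d\nu+\int_{-1}^1S(M_t;u)\,d\nu .
$$
By assumption, the first two integrals both equal $a$. Since $p+q=u(f)$, subtracting this from \eqref{AEq} gives the result.
\end{proof}

\begin{corollary}\label{Criterion}
Let a reductive group $G$ act on $V$ and on $L_\pm$, fixing $f$. Assume that $\int t\,d\nu=0$, and that the right-hand side of \eqref{BetaEq} is positive for every $G$-invariant divisorial valuation $u$ on $V$. Then $X$ admits a \KE metric.
\end{corollary}

\begin{proof}
The reductive group $\Gamma:=G\times\CC^*$ acts on $X$. By Proposition \ref{BetaProp}, $\beta_X\ge0$ on $\Gamma$-invariant divisorial valuations, with equality only for multiples of $\ord_{D_\pm}$. A Fano manifold that is not K-semistable has an $\Aut X$-invariant divisorial valuation with $\beta<0$ \cite[Theorem 1.2]{Zhu}. So $X$ is K-semistable.

Consider a non-trivial normal $\Gamma$-equivariant test configuration with vanishing Futaki invariant. It is special \cite[Theorem 7]{LX}. Hence it is the test configuration defined by the filtration of a divisorial valuation $v$, necessarily $\Gamma$-invariant, and its Futaki invariant is a positive multiple of $\beta_X(v)$ \cite[\S5]{Fuj}. Thus $v$ is a multiple of $\ord_{D_\pm}$. Up to a shift and a scaling, its filtration is the one by the weights of the $\CC^*$-action or of its inverse. So the test configuration is a product.

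Therefore $X$ is $\Gamma$-equivariantly K-polystable. As $\Gamma$ is reductive, $X$ is K-polystable \cite[Theorem 1.1]{Zhu}, and so it admits a \KE metric \cite{CDS,Tian}.
\end{proof}

Homogeneous factors of $V$ can be disregarded when applying this criterion.

\begin{lemma}\label{ProductLem}
Let $V=V_0\times W$ with $W=(\PP^1)^r$, and let $G=\SL_2^r$ act on $W$. Every $G$-invariant divisorial valuation on $V$ has the form $u=c\ord_{E\times W}$, where $u_0=c\ord_E$ is a divisorial valuation on $V_0$. Moreover, for $M$ ample on $V_0$ and $M'$ ample on $W$,
$$
A_V(u)=A_{V_0}(u_0),\qquad S(M\boxtimes M';u)=S(M;u_0).
$$
\end{lemma}

\begin{proof}
Let $u_0$ be the restriction of $u$ to $\CC(V_0)$, and let $M,M'$ be ample line bundles. The $G$-module $H^0(W,M')$ is irreducible. So the invariant subspace $\{u\ge\lambda\}$ of $H^0(V_0,M)\otimes H^0(W,M')$ has the form $\mathcal F^\lambda\otimes H^0(W,M')$.

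The center of $u$ is invariant, so it dominates $W$. Thus $u$ takes the value zero on nonzero elements of $H^0(W,M')$, and $\mathcal F^\lambda=\{u_0\ge\lambda\}$. Every rational function on $V$ is a quotient of such sections, so $u$ is determined by $u_0$. In particular $u_0$ is non-trivial, hence of the form $c\ord_E$. The valuation $c\ord_{E\times W}$ is invariant and has the same restriction, so it equals $u$. Both formulas follow.
\end{proof}

\section{\KE metrics on the sixfolds}\label{KESec}

The general fiber of $Z\to\PP^1$ is a smooth quadric surface, and
$$
F^2=0,\qquad F\cdot H^2=2,\qquad H^3=0,\qquad (aF+bH)^3=6ab^2 .
$$
These are the intersection numbers of a product. We show that the Okounkov bodies are products as well, which makes $S$ concave.

\begin{proposition}\label{ConcaveProp}
For every divisorial valuation $u$ on $Z$ and every $t\in[-1,1]$,
$$
S\big(F+(2-t)H;u\big)+S\big(F+(2+t)H;u\big)\le2S(-K_Z;u).
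$$
\end{proposition}

\begin{proof}
By continuity we may assume $t\in\QQ$. Fix an admissible flag on $Z$ whose first member is a smooth fiber $Z_0\in|F|$. For an ample $\QQ$-divisor $M$, let $\Delta(M)\subset\RR^3$ be its Okounkov body. Its volume is $M^3/6$ \cite[Theorem A]{LM}. Let $\Delta_0\subset\RR^2$ be the Okounkov body of $H|_{Z_0}$ for the induced flag. Its area is $1$. We claim that for rational $a,b>0$,
\begin{equation}\label{OkEq}
\Delta(aF+bH)=[0,a]\times b\Delta_0 .
\end{equation}

Suppose a nonzero section of $k(aF+bH)$ vanishes to order $i$ along $Z_0$. Intersecting the residual divisor with $H^2$ gives $i\le ka$, as $H$ is nef. Since $F|_{Z_0}$ is trivial, the residual section restricts to a section of $kbH|_{Z_0}$. So the left-hand side of \eqref{OkEq} is contained in the right-hand side. Both are convex bodies of volume $ab^2$, and the claim follows.

For $\lambda\ge0$, let $\Delta^\lambda(M)\subset\Delta(M)$ be the closed convex hull of the normalized valuation vectors of the nonzero sections $\sigma\in H^0(Z,kM)$ with $u(\sigma)\ge k\lambda$. The concave transform of Boucksom--Chen is
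$$
G_M(x):=\sup\{\lambda\,:\,x\in\Delta^\lambda(M)\}.
$$
Its average over $\Delta(M)$ is $S(M;u)$ \cite[Theorem 1.11]{BC}, \cite[\S2]{BJ}. Multiplying sections gives $\Delta^\lambda(M)+\Delta^{\lambda'}(M')\subset\Delta^{\lambda+\lambda'}(M+M')$. Therefore, for $(r,y)\in[0,1]\times\Delta_0$,
$$
G_{F+(2-t)H}\big(r,(2-t)y\big)+G_{F+(2+t)H}\big(r,(2+t)y\big)\le G_{2F+4H}(2r,4y).
$$
Let $(r,y)$ be uniformly distributed. By \eqref{OkEq}, each of the three arguments is then uniformly distributed on the corresponding Okounkov body. Taking averages and using $2F+4H=-2K_Z$ finishes the proof.
\end{proof}

\begin{proposition}\label{KEProp}
The manifold $X_Z$ admits a \KE metric, $-K_{X_Z}$ is very ample, and $\Bc=0$.
\end{proposition}

\begin{proof}
Apply \S\ref{ConstrSubsec} with $V=Z\times Q$, $L_\pm=\pm L$ and $f=1$. Then
\begin{equation}\label{MtEq}
M_t=\big(F+(2-t)H\big)\boxtimes\cO_Q(2+t,2+t),\qquad M_t^5=120\,(4-t^2)^2 .
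\end{equation}
The linear system $|F+H|$ embeds $Z$ in the cone over the Segre threefold. So $M_{-1},M_0,M_1$ are very ample, and hence so is $-K_{X_Z}$. By \eqref{MtEq} the measure $\nu$ is even, so $\Bc=0$.

Let $u$ be a divisorial valuation on $Z$. By Proposition \ref{ConcaveProp} and the evenness of $\nu$,
$$
A_Z(u)-\int_{-1}^1S\big(F+(2-t)H;u\big)\,d\nu\ \ge\ \beta_Z(u).
$$
Cheltsov--Fujita--Kishimoto--Park proved that every smooth member of the family 2.18 is K-stable \cite[Main Theorem]{CFKP}. Thus $\beta_Z(u)>0$. By Lemma \ref{ProductLem}, the hypothesis of Corollary \ref{Criterion} holds for $G=\SL_2\times\SL_2$.
\end{proof}

\section{Quantized barycenters of the sixfolds}\label{BcSec}

The direct image of $\cO_Z$ on $\PP^1\times\PP^2$ is $\cO\oplus\cO(-1,-1)$. So for integers $a,b\ge0$,
\begin{equation}\label{HilbZ}
h^0(Z,aF+bH)=(a+1)\binom{b+2}2+a\binom{b+1}2=\frac{(2a+1)(b+1)^2}2+\frac{b+1}2 .
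\end{equation}
The last term is absent for a product of a curve and a quadric surface. It is the source of the instability.

\subsection{The anticanonical polarization}

We use the power sums
\begin{equation}\label{PowerSums}
\sum_{j=-k}^kj^2=\frac{k(k+1)(2k+1)}3,\qquad \sum_{j=-k}^kj^4=\frac\tau5\sum_{j=-k}^kj^2,\qquad \tau:=3k^2+3k-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Proposition \ref{KEProp} and Lemma \ref{ChowLem}(i), it remains to prove \eqref{BcFormula}. Set $\ell:=2k+1$, so that $\ell^2=4e+1$. By \eqref{WeightDec}, \eqref{MtEq} and \eqref{HilbZ}, the space of weight $j$ has dimension
$$
\frac\ell2(\ell^2-j^2)^2+\frac12(\ell-j)(\ell+j)^2 .
$$
The odd part of this polynomial in $j$ is $(\ell^2j-j^3)/2$. By \eqref{PowerSums},
$$
w(k)=\frac{\ell e}6\Big(4e+1-\frac{3e-1}5\Big)=\frac{\ell e\,(17e+6)}{30}.
$$
Summing the even part gives
$$
N(k)=\frac{\ell^2\,(203e^2+164e+30)}{30}.
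$$
Formula \eqref{BcFormula} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{DeltaCor}]
The manifold $X_Z$ is K-semistable and $\beta(\ord_{D_+})=0$, so $\delta=1$. Take a basis of $H^0(X_Z,-kK_{X_Z})$ consisting of weight vectors. A vector of weight $j$ vanishes to order $k+j$ along $D_+$. So the associated basis type divisor contains $D_+$ with coefficient $1+\Bc_k$, and its log canonical threshold is at most $(1+\Bc_k)^{-1}$.
\end{proof}

\subsection{Arbitrary polarizations}

\begin{proof}[Proof of Theorem \ref{AllPolThm}]
Suppose the embedding given by $|k\cL|$ is Chow semistable for infinitely many $k$. The $\CC^*$-action lifts to $\cL$. By Lemma \ref{ChowLem}(ii), $\Bc_k$ is then constant for large $k$. This property does not depend on the lift, and it passes to multiples of $\cL$.

The threefold $Z$ has Picard number two, and its nef cone is spanned by $F$ and $H$. After rescaling $\cL$ by a positive rational number, we may therefore write
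$$
\cL=\cO(1)+\pi^*M,\qquad M=\Big(\frac\alpha2F+bH\Big)\boxtimes\cO_Q(c,c'),\qquad \alpha,b,c,c'\in\QQ,
$$
with $\cO(1)$ as in \S\ref{ConstrSubsec}. The restrictions $\cL|_{D_\pm}=M\pm L$ are ample, so
\begin{equation}\label{Ample}
\alpha>0,\qquad b,c,c'>1 .
\end{equation}

For $k$ sufficiently divisible, the weight spaces of $H^0(X_Z,k\cL)$ are $H^0(V,kM-jL)$ with $|j|\le k$. By \eqref{HilbZ}, twice the dimension of the $j$-th one is
$$
(h_2j^2-h_1j+h_0)(j^2+q_1j+q_0)=:\sum_{i=0}^4P_i(k)j^i,
$$
where, with $s:=c+c'$ and $p:=cc'$,
\begin{gather*}
h_2=\alpha k+1,\qquad h_1=2h_2\cdot(bk+1)+1,\qquad h_0=(bk+1)\big(h_2\cdot(bk+1)+1\big),\\
q_1=sk+2,\qquad q_0=(ck+1)(c'k+1)=pk^2+sk+1 .
\end{gather*}
By \eqref{PowerSums}, the equation $w(k)=\Bc\cdot kN(k)$ becomes
\begin{equation}\label{Identity}
(k+1)(5P_1+\tau P_3)=\Bc\cdot\big(15P_0+k(k+1)(5P_2+\tau P_4)\big).
\end{equation}
It holds for infinitely many $k$, so it is an identity of polynomials. We show in three steps that this is impossible.

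\smallskip
{\it Step 1: the value $k=0$.} Here
$$
\sum_iP_i(0)j^i=(1-j)(2-j)(1+j)^2=2+j-3j^2-j^3+j^4,
$$
and $\tau=-1$. So \eqref{Identity} reads $6=30\,\Bc$, that is, $\Bc=1/5$.

\smallskip
{\it Step 2: the value $k=-1$.} Now \eqref{Identity} gives
$$
0=P_0(-1)=(1-b)\big((1-\alpha)(1-b)+1\big)(1-c)(1-c').
$$
By \eqref{Ample}, $(\alpha-1)(b-1)=-1$. Set $\gamma:=\alpha b=\alpha+b-2$. Then
$$
h_1=2\gamma k^2+(2\gamma+4)k+3,\qquad h_0=(k+1)(bk+1)(\gamma k+2).
$$

\smallskip
{\it Step 3: the remaining coefficients.} Divide \eqref{Identity} by $k+1$ and collect the terms in $q_0$ and $q_1$:
$$
q_0\big(5h_1+kh_2+3(bk+1)(\gamma k+2)\big)=q_1\big(5h_0+\tau h_2+kh_1\big)-\Big(\tau h_1+kh_0+\frac{k\tau h_2}5\Big).
$$
Compare the coefficients of $k$, $k^2$ and $k^4$, dividing the last equation by $\alpha$:
\begin{align*}
12s&=13b-3\alpha+\tfrac{31}5,\\
21p&=(4b-\alpha-8\gamma-5)s+7b\gamma+18b-\gamma+\tfrac{26}5\alpha-\tfrac{48}5,\\
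(3b^2+10b+1)p&=(5b^2+2b+3)s-b^2-6b-\tfrac35 .
\end{align*}
Set $r:=b-1>0$, so that $\alpha=1-1/r$ and $\gamma=r-1/r$. The three equations become
\begin{align*}
60r\,s&=65r^2+81r+15,\\
1260r^2\,p&=160r^4+986r^3+759r^2+27r+135,\\
60r(3r^2+16r+14)\,p&=325r^4+1125r^3+1217r^2+534r+150 .
\end{align*}
Eliminating $p$ shows that the rational number $r$ is a root of
$$
g(r):=480r^6-1307r^5-3332r^4+472r^3+249r^2-612r+1890 .
$$
Since $17\nmid480$, the polynomial $g$ then has a root modulo $17$. However,
$$
g\equiv4r^6+2r^5+13r^3+11r^2+3\pmod{17},
$$
and its values at $r=0,1,\ldots,16$ are
$$
3,\ 16,\ 12,\ 13,\ 12,\ 1,\ 6,\ 10,\ 2,\ 16,\ 7,\ 6,\ 10,\ 15,\ 5,\ 16,\ 3 .
$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{AllDimCor}]
The product $X_Z\times\PP^{n-6}$ is K\"ahler--Einstein. Its ample line bundles have the form $\cL\boxtimes\cO(d)$, with $\cL$ ample on $X_Z$. For the action on the first factor, such a bundle has the same quantized barycenters as $\cL$. The proofs above show that $\Bc_k\ne\Bc$ for all but finitely many $k$, and for all $k$ in the anticanonical case. Now apply Lemma \ref{ChowLem}(i).
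\end{proof}

\section{A non-symmetric \KE fourfold}\label{FourSec}

In this example the measure $\nu$ is not even, and yet its mean vanishes.

\begin{proof}[Proof of Theorem \ref{FourThm}]
Apply \S\ref{ConstrSubsec} with $V=\PP^2\times\PP^1$, $L_+=\cO(2,-1)$ and $L_-=\cO(1,1)$. The zero divisor of $f$ is $C\times\PP^1$, where $C$ is the cubic. For $t\in[0,1]$ the classes
$$
M_t=\cO(3-2t,2+t),\qquad M_{-t}=\cO(3-t,2-t)
$$
are ample, so $Y$ is a Fano fourfold. Since
$$
\int_0^1t(3-2t)^2(2+t)\,dt=\frac{19}5=\int_0^1t(3-t)^2(2-t)\,dt,
$$
we have $\int t\,d\nu=0$.

Let $G=\SL_2$ act on $\PP^1$. By Lemma \ref{ProductLem}, it suffices to test \eqref{BetaEq} on divisorial valuations $u$ on $\PP^2$. The $\nu$-average of the degree of $M_t$ on $\PP^2$ is $3-2a-a=3(1-a)$, where $0<a<1$. So the right-hand side of \eqref{BetaEq} equals
$$
(1-a)\,\beta_{\PP^2}(u)+a\big(A_{\PP^2}(u)-u(f)\big).
$$
The first term is non-negative because $\PP^2$ is K-semistable. As $C$ is smooth, the second term is non-negative, and it vanishes only for multiples of $\ord_C$. Finally, $\beta_{\PP^2}(\ord_C)=2/3>0$. By Corollary \ref{Criterion}, $Y$ is K\"ahler--Einstein.

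Next we determine the vector fields on $Y$. Let $\zeta$ generate the $\CC^*$-action. Since $\pi_*\cO_Y=\cO_V$, a vector field on $Y$ descends to $V$. The descended field is tangent to the discriminant $C\times\PP^1$. No nonzero vector field on $\PP^2$ is tangent to $C$, so it lies in $\mathfrak{sl}_2$. Subtracting its lift leaves a vertical field $\zeta'$.

The normal bundles $-L_\mp$ of $D_\pm$ have no sections, so $\zeta'$ vanishes along $D_\pm$. Hence $\zeta'=\varphi\zeta$ for a rational function $\varphi$ on $V$. The field $\zeta$ vanishes on no divisor other than $D_\pm$, so $\varphi$ has no poles and is constant. Thus
$$
H^0(Y,T_Y)=\CC\zeta\oplus\mathfrak{sl}_2 .
$$

Every automorphism preserves the center $\CC\zeta$ of this Lie algebra. So it normalizes $\CC^*$ and sends $\zeta$ to $\pm\zeta$. If the sign were negative, then $\nu$ would be symmetric about the midpoint of its support $[-1,1]$. But $M_1^3=9$ and $M_{-1}^3=12$. Therefore $\zeta$ is $\Aut Y$-invariant.
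\end{proof}

\section{Examples and limits of the construction}\label{ExSec}

\begin{example}
The anticanonical system embeds $X_Z$ in $\PP^{350}$, with degree $19488$. The weights $-1,0,1$ occur with multiplicities
$$
26\cdot4=104,\qquad 15\cdot9=135,\qquad 7\cdot16=112 .
$$
Thus $\Bc_1=8/351$, in agreement with \eqref{BcFormula}.
\end{example}

\begin{example}\label{YExample}
For $(Y,-K_Y)$, formula \eqref{WeightDec} gives
$$
w(k)=\sum_{j=1}^kj\left[\binom{3k-2j+2}2(2k+j+1)-\binom{3k-j+2}2(2k-j+1)\right].
$$
This is a polynomial in $k$ with $w(0)=0$. Its degree is at most four, because $\Bc=0$. Its values at $k=1,2,3,4$ are
$$
12-12,\qquad 6-6,\qquad 18+18-36,\qquad 36+66+18-120 .
$$
Hence $w\equiv0$. The traces of $\mathfrak{sl}_2$ vanish as well. So all higher Futaki invariants vanish, and $(Y,-K_Y)$ is asymptotically Chow polystable by \cite{Fut04,Mab05}.
\end{example}

Finally, the construction \eqref{XDef} has no analogue in smaller dimension.

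\begin{proposition}\label{OptProp}
Let $V$ be a Fano manifold of dimension $m\le4$, and set $K=-K_V$. Let $L$ be a line bundle such that $K\pm L$ are ample and $(K-tL)^m$ is even in $t$. Then the fiberwise action on $X=\PP(\cO\oplus L)$, polarized by $-K_X$, has $\Bc_k=0$ for all $k$.
\end{proposition}

\begin{proof}
We may assume that $L$ is non-trivial. Consider the polynomial
$$
\Phi(\kappa,j):=\chi\big(V,(\kappa-\tfrac12)K-jL\big).
$$
By Kodaira vanishing, the space of weight $j$ in \eqref{WeightDec} has dimension $\Phi(k+\frac12,j)$. So it suffices to show that $\Phi$ is even in $j$.

By Serre duality, $\Phi(-\kappa,-j)=(-1)^m\Phi(\kappa,j)$. The part of $\Phi$ of top degree is $(\kappa K-jL)^m/m!$, which is even in $j$. Hence the odd part of $\Phi$ in $j$ is a multiple of $\kappa j$ if $m=4$, a multiple of $j$ if $m=3$, and zero if $m\le2$.

Evenness also gives $K^{m-1}\cdot L=0$, so $\pm L$ have no sections. Their higher cohomology vanishes because $K\pm L$ are ample. Thus $\Phi(\frac12,1)=\Phi(\frac12,-1)=0$, and the odd part is zero.
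\end{proof}

\end{document}
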